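\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wL}{\widehat{L}}
\newcommand{\ow}{\overline{w}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[De Giorgi's conjecture for stable operators]{De Giorgi's conjecture fails for stable operators in dimension three}
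\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Allen--Cahn equation for generators of symmetric $\alpha$-stable processes whose L\'evy measure may be singular. For $0<\alpha\le 1/100$ we show that $\sum_{i=1}^3(-\partial_i^2)^{\alpha/2}u=u-u^3$ has a bounded monotone solution in $\R^3$ which is not one-dimensional. In the plane we exhibit an elliptic stable operator which admits a global minimizer with six ends, and whose nonlocal perimeter is minimized by a singular cone. None of these objects exists for the fractional Laplacian. The main tool is an estimate that decouples a singular nonlocal quadratic form over six sectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the symmetry of phase transitions governed by stable operators,
\begin{equation}\label{eq:stable}
\cL u(x)=\mathrm{p.v.}\int_{S^{n-1}}\int_{\R}\big(u(x)-u(x+t\theta)\big)\frac{\dd t}{|t|^{1+\alpha}}\,\sigma(\dd\theta)\qquad(x\in\R^n).
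\end{equation}
Here $0<\alpha<2$, and the spectral measure $\sigma$ is a finite measure on the sphere. The operator is called elliptic if the support of $\sigma$ spans $\R^n$. Its symbol is then comparable to $|\xi|^\alpha$, and much of the regularity theory of $(-\Delta)^{\alpha/2}$ remains valid, even if $\sigma$ is singular \cite{RoSe}. We ask whether the same is true of the symmetry results connected with De Giorgi's conjecture \cite{DeG}. A function is called one-dimensional if it has the form $h(e\cdot x)$.

\medskip
\noindent{\bf Question:} {\it Let $\cL$ be an elliptic stable operator and let $u:\R^n\to(-1,1)$ solve
\begin{equation}\label{eq:AC}
\cL u=u-u^3\quad\text{in }\R^n .
\end{equation}
Assume either that $n=2$ and $u$ is stable, or that $n=3$ and $\partial_eu>0$ for some direction $e$. Is $u$ one-dimensional?}
\medskip

For the fractional Laplacian the answer is yes, in both cases and for every $\alpha$. The published extensions to other operators do not cover singular spectral measures, see Subsection~\ref{subsec:related}. We show that in general the answer is no in both cases. The proof has three parts:
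\begin{itemize}
\item a decoupling estimate for a singular quadratic form,
\item an a priori estimate which keeps planar minimizers close to a cone,
\item a passage from planar minimizers to monotone solutions in $\R^3$.
\end{itemize}

\subsection{Energies}

Write \eqref{eq:stable} as $\cL u(x)=\mathrm{p.v.}\int(u(x)-u(x+h))\,\nu(\dd h)$, and set $W(u)=\frac14(1-u^2)^2$ and $f(u)=-W'(u)=u-u^3$. For a ball $B$ let
\[
I(u;B)=\frac14\iint_{\{x\in B\text{ or }x+h\in B\}}\big(u(x)-u(x+h)\big)^2\,\nu(\dd h)\,\dd x+\int_BW(u)\,\dd x .
\]
A solution $u$ of \eqref{eq:AC} is a \emph{global minimizer} if $I(u;B)\le I(u+v;B)$ for every ball $B$ and every bounded $v$ which vanishes outside $B$. Global minimizers are \emph{stable}, that is, the second variation of $I$ at $u$ is nonnegative. For $\alpha<1$ the nonlocal perimeter of a set $E$ is $\Per(E;B)=I(\ind_E-\ind_{E^c};B)$.

\subsection{The operators}

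We work with two examples. In both of them $b\ge0$ is a parameter.

\begin{example}\label{ex:space}
In $\R^3$ let
\[
\cL=\sum_{i=1}^3(-\partial_i^2)^{\alpha/2}+b\,(-\Delta)^{\alpha/2}.
\]
For $b=0$ the corresponding process has independent $\alpha$-stable coordinates.
\end{example}

\begin{example}\label{ex:plane}
Let $a_1,a_2,a_3\in\R^2$ be unit vectors with $a_1+a_2+a_3=0$. In $\R^2$ let
\[
\cL=\sum_{i=1}^3(-\partial_{a_i}^2)^{\alpha/2}+b\,(-\Delta)^{\alpha/2}.
\]
\end{example}

\subsection{Monotone solutions in dimension three}

Our main result is the following.

\begin{theorem}\label{thm:space}
Let $0<\alpha\le\frac1{100}$ and $0\le b\le\frac12$, and let $\cL$ be as in Example~\ref{ex:space}. Then \eqref{eq:AC} has a smooth solution $u:\R^3\to(-1,1)$ which satisfies
\[
\partial_1u+\partial_2u+\partial_3u>0\quad\text{in }\R^3
\]
and is not one-dimensional. Moreover, $u$ is a global minimizer.
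\end{theorem}

Adding dummy variables gives a monotone counterexample in every dimension $n\ge3$.

\subsection{Minimizers in the plane}

Set $\ell_i(x)=\frac2{\sqrt3}\det(a_i,x)$. Then $\ell_1+\ell_2+\ell_3=0$, $\ell_i(a_i)=0$, and $|\ell_i(a_j)|=1$ for $j\ne i$. Off the three lines $\R a_i$ the function
\[
\chi=\sgn\ell_1+\sgn\ell_2+\sgn\ell_3
\]
takes the values $1$ and $-1$ alternately on six sectors of opening $\pi/3$.

\begin{theorem}\label{thm:plane}
Let $0<\alpha\le\frac1{100}$ and $0\le b\le\frac12$, and let $\cL$ be as in Example~\ref{ex:plane}. Then \eqref{eq:AC} has a smooth global minimizer $U:\R^2\to(-1,1)$ such that $U(\rho\,\cdot)\to\chi$ in $L^2_{\rm loc}(\R^2)$ as $\rho\to\infty$. In particular, $U$ is stable and not one-dimensional.
\end{theorem}

\begin{theorem}\label{thm:cone}
Under the assumptions of Theorem~\ref{thm:plane}, the cone $E_0=\{\chi=1\}$ is a strict minimizer of the nonlocal perimeter. More precisely, there is $c>0$ such that
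\[
\Per(E;B)\ge\Per(E_0;B)+c\int_{E\triangle E_0}|x|^{-\alpha}\,\dd x
\]
for every ball $B$ and every measurable set $E$ with $E\triangle E_0\subset B$.
\end{theorem}

\begin{remark}
For $b>0$ the L\'evy measure dominates a multiple of $|h|^{-n-\alpha}\dd h$. So the examples are not caused by a lack of jumps. They are caused by the atoms of $\sigma$. Jumps parallel to a flat interface do not affect its profile, but they penalize every compactly supported perturbation. Our planar solution has all its ends in such directions.
\end{remark}

\begin{remark}
The constant $\frac1{100}$ is not optimized, but the method needs $\alpha$ to be small. Like the original conjecture, Theorem~\ref{thm:space} involves no condition at infinity, and we do not claim that $u\to\pm1$ in the direction of monotonicity. Nor do we decide whether \emph{monotone} solutions in the plane are one-dimensional for every stable operator.
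\end{remark}

\subsection{Related results}\label{subsec:related}

For the Laplacian, De Giorgi's conjecture was proved in \cite{GhGu} for $n=2$, in \cite{AmCa} for $n=3$, and under a condition at infinity in \cite{Sav} for $n\le8$. It fails for $n\ge9$ \cite{dPKW}. The preprints \cite{CFFFS,LLWWWW} classify stable solutions in $\R^3$, and a proof of the conjecture in dimension eight is announced in \cite{OAI}.

For the fractional Laplacian, stable solutions in the plane are one-dimensional by \cite{CaSi,SiVa}. Monotone solutions in $\R^3$ are one-dimensional by \cite{CaCi1,CaCi2} if $\alpha\ge1$ and by \cite{DFV} if $\alpha<1$. See \cite{FiSe} for $n=4$ and $\alpha=1$. Minimizing cones in the plane are half-planes \cite{SaVa}.

The closest earlier works extend these planar results to other kernels. Compactly supported kernels which satisfy a Harnack inequality are treated in \cite{HRSV,RoSi}. Kernels with suitable regularity are treated in \cite{Buc} for minimizers and in \cite{CSV} for nonlocal perimeters. Theorems~\ref{thm:space}--\ref{thm:cone} show that ellipticity, homogeneity and translation invariance alone do not imply results of this type.

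The counterexamples known to us for related problems need higher dimensions. For local anisotropic equations there are a stable one in $\R^4$ and a monotone one in $\R^5$ \cite{LWWW}. For the isotropic fractional perimeter of small order there is a singular minimizing cone in $\R^7$ \cite{Pal}.

Several of our tools are borrowed. The idea of producing a monotone solution from a symmetric minimizer in one dimension less, by a continuity argument, is due to Jerison and Monneau \cite{JeMo}, see also \cite{LWW}. We use the sliding method of \cite{BeNi}. The minimality of monotone solutions goes back to \cite{AAC}, and a nonlocal calibration is given in \cite{CEF}. Sums of layers are the usual approximate solutions with several ends \cite{dPKPW}. We prove the versions of these tools that we need. The new ingredients are Proposition~\ref{prop:decouple} and the barrier of Lemma~\ref{lem:barrier}.

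\subsection{Notation}

We write $y_+=\max(y,0)$, and $\med$ is the median of three numbers. The normalized surface measure on $S^{n-1}$ is $\omega_{n-1}$. Constants $c,C>0$ and the symbols $O$, $o$ may depend on $\alpha$ and $b$.

\subsection{Structure of the article}

Section~\ref{sec:prelim} fixes a normalization and collects auxiliary results. Section~\ref{sec:decouple} contains the decoupling estimate and the proof of Theorem~\ref{thm:cone}. The a priori estimate is proved in Section~\ref{sec:apriori}. In Section~\ref{sec:monotone} we prove Theorems~\ref{thm:plane} and~\ref{thm:space}.

\section{Maximum principles, minimizers and layers}\label{sec:prelim}

\subsection{Normalization}

From now on $0<\alpha\le\frac1{100}$. Set $k(t)=\frac\alpha2|t|^{-1-\alpha}$, so that $\int_s^\infty k=\frac12s^{-\alpha}$. For a vector $\theta$ let
\begin{align*}
D_\theta u(x)&=\int_\R\big(u(x)-u(x+t\theta)\big)k(t)\,\dd t,\\
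\cE_\theta(v)&=\frac12\iint\big(v(x)-v(x+t\theta)\big)^2k(t)\,\dd t\,\dd x .
\end{align*}
On the real line, with $\theta=1$, we write $D$ and $\cE_\R$. Since $\alpha<1$, the first integral converges absolutely for bounded Lipschitz functions. Fix $\lambda\in[0,1]$. On $\R^2$ define
\[
\sigma=\sum_{i=1}^3\delta_{a_i}+\lambda\omega_1,\qquad L=\int D_\theta\,\sigma(\dd\theta),\qquad \cE=\int\cE_\theta\,\sigma(\dd\theta),\qquad\cE^i=\cE-\cE_{a_i}.
\]
On $\R^3$ define
\[
\wL=\sum_{i=1}^3D_{e_i}+\frac\lambda\kappa\int D_\theta\,\omega_2(\dd\theta),\qquad \kappa=\int\Big|\sum_i\theta_ia_i\Big|^\alpha\omega_2(\dd\theta).
\]
Jensen's inequality gives $\kappa\le1$. We describe $X\in\R^3$ by the coordinates
\[
x=X_1a_1+X_2a_2+X_3a_3\in\R^2,\qquad z=X_1+X_2+X_3 .
\]
The map $X\mapsto x$ is the orthogonal projection along $(1,1,1)$ followed by a similarity. Hence $\wL$ acts as $L$ on functions which do not depend on $z$. A cyclic permutation of the $X_i$ commutes with $\wL$, fixes $z$, and rotates $x$ by $2\pi/3$. Also, $3\partial_z=\partial_1+\partial_2+\partial_3$.

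The symbol of $D_\theta$ is $c_\alpha|\theta\cdot\xi|^\alpha$, and $\int|\theta_1|^\alpha\omega_{n-1}(\dd\theta)\ge\frac12$ for $n=2,3$. So the operators of Examples~\ref{ex:space} and~\ref{ex:plane} with $b\le\frac12$ are constant multiples of $\wL$ and $L$ for suitable $\lambda\in[0,1]$. The constant is removed by a dilation. It therefore suffices to prove the theorems for $\wL$ and $L$.

\subsection{Maximum principles and regularity}

In this subsection and the next, $\cL$ is $L$, $\wL$ or a positive multiple of $D$, and $\cE$ is the associated quadratic form.

\begin{lemma}\label{lem:basic}
Let $y$ be bounded and Lipschitz.
\begin{enumerate}
\item If $h\ge0$ is bounded and $\cL y+y\le h$ on $\{y>0\}$, then $\|y_+\|_{L^1}\le\|h\|_{L^1}$. In particular, $y\le0$ if $h=0$.
\item If $y\ge0$ and $\cL y+Cy\ge0$, then $y>0$ or $y\equiv0$.
\item Let $|u|\le M$ and $\cL u=F(\cdot,u)$ in the sense of distributions, where $F$ is bounded and Lipschitz on $\R^n\times[-M,M]$. Then $u$ is Lipschitz, with a constant which depends only on $\cL$, $M$ and the Lipschitz constant of $F$. If $F=f$, then $u$ is smooth and all its derivatives are bounded.
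\end{enumerate}
\end{lemma}

\begin{proof}
The spectral measure has atoms in $n$ linearly independent directions. Thus the kernel $p_t$ of $e^{-t\cL}$ is the convolution of a probability measure with a linear image of a product of one-dimensional stable densities. In particular, $p_t>0$ and $\|\nabla p_t\|_{L^1}\le Ct^{-1/\alpha}$. If $u$ and the distribution $\cL u$ are bounded, then mollification shows that for $c\ge0$
\begin{equation}\label{eq:duhamel}
u=e^{-ct}p_t*u+\int_0^te^{-cs}p_s*(\cL u+cu)\,\dd s .
\end{equation}
In case (1) we have $\cL y_++y_+\le h$ everywhere, and we let $t\to\infty$ in \eqref{eq:duhamel}. In case (2) we get $y\ge e^{-C}p_1*y$.

In case (3) let $\Lambda$ be the Lipschitz constant of $F$ and $\delta=\|u(\cdot+h)-u\|_\infty$. Formula \eqref{eq:duhamel} with $c=0$ gives $\delta\le CMt^{-1/\alpha}|h|+t\Lambda(|h|+\delta)$. Choose $t$ with $t\Lambda\le\frac12$. If $F=f$, apply this result successively to the equations satisfied by the derivatives of $u$.
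\end{proof}

If $u_j\to u$ locally uniformly, with uniform bounds on the sup norms and Lipschitz constants, then $\cL u_j\to\cL u$ pointwise. Together with (3), this justifies all limits of solutions taken below.

\subsection{A penalized equation}

In place of Dirichlet problems we use the equation
\begin{equation}\label{eq:pen}
\cL u=F(\cdot,u):=f(u)+V(g-u)\quad\text{in }\R^n,\qquad|u|\le1,
\end{equation}
where $V\ge0$ and $|g|\le1$ are bounded Lipschitz functions. Its energy is $I$ with $W(u)$ replaced by $W(u)+\frac12V(u-g)^2$. Put
\begin{align*}
P(u,v)&=W(u+v)-W(u)-W'(u)v=\tfrac12(3u^2-1)v^2+uv^3+\tfrac14v^4,\\
J_u(v)&=\frac12\cE(v)+\int P(u,v)+\frac12\int Vv^2 .
\end{align*}
If $u$ is bounded and Lipschitz, and $v$ is Lipschitz with compact support, then passing from $u$ to $u+v$ changes the energy by
\begin{equation}\label{eq:expand}
\int v\,\big(\cL u-F(\cdot,u)\big)+J_u(v).
\end{equation}
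We call a solution $u$ of \eqref{eq:pen} a \emph{minimizer} if $J_u(v)\ge0$ for all such $v$. This property passes to locally uniform limits.

By Plancherel's theorem, $\cE$ is comparable to the squared $H^{\alpha/2}$ seminorm. Cutting off and mollifying, we see that a minimizer satisfies $J_u(v)\ge0$ for all $v\in H^{\alpha/2}\cap L^\infty$. For $V=0$ it is thus a global minimizer. Every integrable Lipschitz function $v$ lies in $H^{\alpha/2}\cap L^\infty$, because $\|v(\cdot+h)-v\|_{L^2}^2\le C\min(|h|,1)$.

\begin{lemma}\label{lem:calibration}
Fix a vector $e$ and write $u^s=u(\cdot+se)$. Let $u$ solve \eqref{eq:pen}. Assume that $V^s=V$, that $g^s$ and $u^s$ are nondecreasing in $s$, and that $u^s\to\pm1$ pointwise as $s\to\pm\infty$. Then $u$ is a minimizer.
\end{lemma}

\begin{proof}
Let $v$ be Lipschitz with compact support. For $s\ge0$ set $y_s=\med(u^{-s},u+v,u^s)$ and $j(s)=J_u(y_s-u)$. Then $y_0=u$, and $y_s=u$ outside $\supp v$.

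Let $s<s'$. At a point where $y_{s'}>y_s$, the function $u^s$ touches $y_s$ from above. At this point
\[
\cL y_s\ge\cL u^s=f(u^s)+V(g^s-u^s)\ge F(\cdot,y_s).
\]
Where $y_{s'}<y_s$, the reverse inequality follows in the same way. Since $P(u,v)\ge-\frac12v^2$, formula \eqref{eq:expand} at $y_s$ gives
\[
j(s')-j(s)\ge J_{y_s}(y_{s'}-y_s)\ge-C(s'-s)^2 .
\]
Hence $j$ is nondecreasing. As $s\to\infty$, $y_s$ converges uniformly, with bounded Lipschitz constants, to $\med(-1,u+v,1)$. This truncation does not increase the energy. So $J_u(v)\ge\lim j(s)\ge j(0)=0$.
\end{proof}

\subsection{The layer}

The number $m=\int|\ell_i|^\alpha\,\dd\sigma$ does not depend on $i$. It lies in $[2,3]$, because $\int\ell_i^2\,\dd\omega_1=\frac23$. We use the following result of Cabr\'e and Sire \cite[Theorems 2.4 and 2.7]{CaSi}.

\begin{fact}\label{fact:layer}
There is exactly one solution $\phi$ of $mD\phi=f(\phi)$ on $\R$ with $\phi'>0$, $\phi(\pm\infty)=\pm1$ and $\phi(0)=0$. It is odd, and
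\[
c(1+|t|)^{-1-\alpha}\le\phi'(t)\le C(1+|t|)^{-1-\alpha}.
\]
\end{fact}

We set $\phi_i=\phi\circ\ell_i$. Then $L\phi_i=f(\phi_i)$. The second part of the next lemma says that $\phi_i$ remains a minimizer when the jumps parallel to its interface are removed.

\begin{lemma}\label{lem:layer}
We have $t^\alpha(1-\phi(t))\to m/2$ as $t\to\infty$. Moreover,
\begin{equation}\label{eq:transversal}
\frac12\cE^i(v)+\int_{\R^2}P(\phi_i,v)\ge0\qquad\text{for }v\in H^{\alpha/2}(\R^2)\cap L^\infty(\R^2) .
\end{equation}
\end{lemma}

\begin{proof}
Since $D\sgn(t)=\sgn(t)|t|^{-\alpha}$ and $\phi=\frac12\phi'*\sgn$, we have
\[
D\phi(t)=\frac12\int\phi'(s)\sgn(t-s)|t-s|^{-\alpha}\,\dd s .
\]
The set $\{|s|\ge t/2\}$ contributes $O(t^{-2\alpha})$. Dominated convergence on its complement gives $t^\alpha D\phi(t)\to1$. The first claim now follows from $mD\phi=\phi(1+\phi)(1-\phi)$.

By Lemma~\ref{lem:calibration}, $\frac m2\cE_\R(y)+\int P(\phi,y)\ge0$ for bounded $y\in H^{\alpha/2}(\R)$. Let $\theta$ be a unit vector with $\ell_i(\theta)\neq0$. We apply this inequality on almost every line parallel to $\theta$, with $\ell_i$ as the variable. Integration over the lines gives
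\[
\frac12\cE_\theta(v)+\frac{|\ell_i(\theta)|^\alpha}{m}\int P(\phi_i,v)\ge0 .
\]
Integrating with respect to $\sigma-\delta_{a_i}$ yields \eqref{eq:transversal}.
\end{proof}

\section{A decoupling estimate for the quadratic form}\label{sec:decouple}

In this section we bound $\cE$ from below by a sum of forms, each of which sees only one interface.

Let $\tau_i(x)=a_i\cdot x$. The three lines $\{\tau_i=0\}$ divide the plane into six open sectors $S$ of opening $\pi/3$. The distance to these lines is
\[
d(x)=\min_i|\tau_i(x)|\le|x|/2 .
\]
Each sector is bisected by one of the lines $\R a_i$, and we write $i=i(S)$. Let $x\in\overline S$ and $\{i,j,l\}=\{1,2,3\}$, where $i=i(S)$ and $|\ell_j(x)|\le|\ell_l(x)|$. Then
\begin{equation}\label{eq:geometry}
\ell_i\ell_l\le0,\qquad \ell_j\ell_l\le0,\qquad|\ell_l|=|\ell_i|+|\ell_j|\le2|\ell_j|,\qquad|\ell_j|\ge|x|/\sqrt3\ge d .
\end{equation}
In particular, $\chi=\sgn\ell_i$ in $S$. We write
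\[
v_S=v\ind_S,\qquad N(v)=\int_{\R^2}v^2d^{-\alpha}\,\dd x .
\]

\begin{proposition}\label{prop:decouple}
Let $v\in H^{\alpha/2}(\R^2)$ with $N(v)<\infty$. Then $v_S\in H^{\alpha/2}(\R^2)$ for every $S$, and
\[
\frac12\cE(v)\ge\sum_S\frac12\cE^{i(S)}(v_S)+\frac17N(v).
\]
\end{proposition}

\begin{proof}
Fix a unit vector $\theta$. Expanding the square gives
\begin{equation}\label{eq:cross}
\sum_S\cE_\theta(v_S)-\cE_\theta(v)=\iint_{\{x,\;x+t\theta\text{ in different sectors}\}}v(x)v(x+t\theta)\,k(t)\,\dd t\,\dd x .
\end{equation}
Parametrize a line parallel to $\theta$ by arc length. Almost every such line meets $\{d=0\}$ in at most three points $p$. Two of its points lie in different sectors only if one of these $p$ separates them. We use $(s+s')^\alpha\ge(ss')^{\alpha/2}$ and Hilbert's inequality
\[
\int_0^\infty\!\!\int_0^\infty\frac{|h_1(s)h_2(s')|}{s+s'}\,\dd s\,\dd s'\le\pi\|h_1\|_{L^2}\|h_2\|_{L^2}.
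\]
They show that the ordered pairs separated by $p$ contribute at most
\[
\alpha\int_0^\infty\!\!\int_0^\infty\frac{|v(p+s)|\,|v(p-s')|}{(s+s')^{1+\alpha}}\,\dd s\,\dd s'\le\frac{\pi\alpha}2\int_\R v(t)^2|t-p|^{-\alpha}\,\dd t .
\]
Since $|t-p|\ge d$, the integral in \eqref{eq:cross} converges absolutely and is at most $\frac{3\pi\alpha}2N(v)$. The mass of $\sigma$ is at most $4$, so
\begin{equation}\label{eq:loss}
\sum_S\frac12\cE(v_S)\le\frac12\cE(v)+3\pi\alpha N(v).
\end{equation}

Now let $x\in S$ and $i=i(S)$. The line $x+\R a_i$ meets $\partial S$ at the angle $\pi/6$, at distance $2d(x)$ from $x$. Beyond this point it stays outside $S$. Keeping only the jumps which leave or enter $S$, we find
\begin{equation}\label{eq:gain}
\frac12\cE_{a_i}(v_S)\ge\frac12\int_Sv(x)^2\int_{2d(x)}^\infty k(t)\,\dd t\,\dd x=2^{-2-\alpha}N(v_S).
\end{equation}
The assertion follows from \eqref{eq:loss} and \eqref{eq:gain}, since $2^{-2-\alpha}-3\pi\alpha\ge0.248-0.095>\frac17$.
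\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We may assume $\Per(E;B)<\infty$. Let $v=2(\ind_E-\ind_{E_0})$, so that $|v|=v^2/2$. The integral of $|\chi(x)-\chi(x+h)|$ against the L\'evy measure is at most $m\sum_i|\ell_i(x)|^{-\alpha}$, which is locally integrable. Hence $\Per(E_0;B)$ and $\cE(v)$ are finite, and
\[
\Per(E;B)-\Per(E_0;B)=\frac12\cE(v)+\int v\,L\chi,\qquad L\chi=m\sum_i\sgn(\ell_i)|\ell_i|^{-\alpha}.
\]
If $A\subset\R$ differs from $(0,\infty)$ by a bounded set, then
\[
\int|\ind_A(t+h)-\ind_A(t)|\,\dd t\ge\Big|\int\big(\ind_A(t+h)-\ind_A(t)\big)\dd t\Big|=|h|,
\]
with equality for $A=(0,\infty)$. So half-lines minimize the nonlocal perimeter in $\R$. For $i=i(S)$ the function $\sgn\ell_i+v_S$ takes only the values $\pm1$ almost everywhere. Slicing as in Lemma~\ref{lem:layer} therefore gives
\[
\frac12\cE^i(v_S)+\int v_S\,L(\sgn\ell_i)\ge0 .
\]
By \eqref{eq:geometry}, $|L\chi-L(\sgn\ell_i)|\le m(1-2^{-\alpha})d^{-\alpha}\le4\alpha d^{-\alpha}$ in $S$. Proposition~\ref{prop:decouple} now yields
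\[
\Per(E;B)-\Per(E_0;B)\ge\big(\tfrac17-2\alpha\big)N(v),
\]
and it remains to recall that $d\le|x|$.
\end{proof}

\section{An a priori estimate for planar minimizers}\label{sec:apriori}

We now carry the minimality of the cone over to the Allen--Cahn equation. Put
\[
w=\phi_1+\phi_2+\phi_3,\qquad V_R(x)=2\min\big(1,(|x|-R)_+\big)\quad(R\ge1).
\]
The function $w$ is odd and invariant under rotation by $2\pi/3$. In the situation of \eqref{eq:geometry},
\begin{equation}\label{eq:w}
w=\sgn(\ell_i)\Big[\phi(|\ell_i|)-\big(\phi(|\ell_i|+|\ell_j|)-\phi(|\ell_j|)\big)\Big],
\end{equation}
so $|w|<1$. For $V=V_R$ the right-hand side of \eqref{eq:pen} satisfies
\begin{equation}\label{eq:damping}
\partial_uF\le-1\qquad\text{if }|x|\ge R+1\text{ or }|u|\ge\tfrac9{10}.
\end{equation}
The goal of this section is the following estimate, which is uniform in $R$.

\begin{theorem}\label{thm:apriori}
There are a constant $C$ and a bounded function $\psi>0$ on $\R^2$, tending to zero at infinity, with the following property. If $R\ge1$ and $U$ is a minimizer for
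\begin{equation}\label{eq:planar}
LU=f(U)+V_R(w-U)\quad\text{in }\R^2,\qquad|U|\le1,
\end{equation}
then $N\big((|U-w|-\psi)_+\big)\le C$.
\end{theorem}

We first correct $w$ to a supersolution near infinity.

\begin{lemma}\label{lem:barrier}
There are $r_0>0$ and an even Lipschitz function $\psi>0$, tending to zero at infinity, such that $\ow=w+\psi$ satisfies, for $|x|\ge r_0$,
\begin{align}
L\ow&\ge f(\ow),\label{eq:super}\\
|\ow-\phi_{i(S)}|&\le2\alpha\,d^{-\alpha}\quad\text{in each sector }S.\label{eq:close}
\end{align}
\end{lemma}

\begin{proof}
Let $q=1+\min_i|\ell_i|$ and $r=1+\max_i|\ell_i|$. Both functions are $2$-Lipschitz, and $r$ is comparable to $1+|x|$. Set $\beta=\frac54\alpha$ and $\gamma(\tau)=\min(1,|\tau|^{-\beta})$. We define $\psi=\psi_1+\psi_2$ by
\[
\psi_1=\sum_{i=1}^3\phi'(\ell_i)\,\gamma(\tau_i),\qquad\psi_2=q^{3\alpha/4}\,r^{-5\alpha/2}.
\]
Throughout the proof $r$ is large. If $x\in\overline S$ and $i=i(S)$, then $q=1+|\ell_i|$, while $|\tau_i|$ and the other two $|\ell_j|$ are comparable to $r$. Fact~\ref{fact:layer} therefore gives
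\begin{equation}\label{eq:sizes}
\psi_1\le Cq^{-1-\alpha}r^{-5\alpha/4}+Cr^{-1},\qquad r^{-5\alpha/2}\le\psi_2\le r^{-7\alpha/4}.
\end{equation}

\emph{Step 1: the function $w$.} By \eqref{eq:geometry}, \eqref{eq:w} and Lemma~\ref{lem:layer}, we have in $S$
\[
|w-\phi_i|\le\phi(2|\ell_j|)-\phi(|\ell_j|)=\big(\tfrac m2(1-2^{-\alpha})+o(1)\big)|\ell_j|^{-\alpha}.
\]
Since $\frac m2(1-2^{-\alpha})\le1.05\,\alpha$, $|\ell_j|\ge d$ and $\psi=o(r^{-\alpha})$, this proves \eqref{eq:close}. The mean value theorem also gives
\begin{equation}\label{eq:wphi}
|w-\phi_i|=|\phi_j+\phi_l|\le Cq\,r^{-1-\alpha}.
\end{equation}
Moreover, $|\phi_i+\phi_l|\le1-\phi(|\ell_i|)\le Cq^{-\alpha}$. The identity
\[
Lw-f(w)=w^3-\phi_1^3-\phi_2^3-\phi_3^3=3(\phi_1+\phi_2)(\phi_2+\phi_3)(\phi_3+\phi_1)
\]
now shows that
\begin{equation}\label{eq:step1}
|Lw-f(w)|\le Cq^{1-\alpha}r^{-1-\alpha}\le Cr^{-\alpha/4}\psi_2 .
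\end{equation}

\emph{Step 2: the function $\psi_1$.} We claim that
\begin{equation}\label{eq:step2}
L\psi_1-f'(w)\psi_1\ge c\,q^{-1-\alpha}r^{-9\alpha/4}-Cr^{-1}.
\end{equation}
Fix any index $i$ and write $\ell=\ell_i(x)$, $\tau=\tau_i(x)$. The operator $D_{a_i}$ maps $\phi'(\ell)\gamma(\tau)$ to $\phi'(\ell)D\gamma(\tau)$. Let $\theta$ be a unit vector with $\xi=\ell_i(\theta)\ne0$. Then
\[
D_\theta\big[\phi'(\ell)\gamma(\tau)\big]=|\xi|^\alpha\gamma(\tau)D\phi'(\ell)+T_\theta,
\]
where
\[
T_\theta=\int\phi'(\ell+\xi t)\big(\gamma(\tau)-\gamma(\tau+t\,a_i\cdot\theta)\big)k(t)\,\dd t .
\]
The difference of the two values of $\gamma$ is at most $C\min(1,|t|/(1+|\tau|))$ in modulus. If $|\tau|\ge|\ell|$, this gives
\[
|T_\theta|\le\frac Cr\int\phi'(\ell+\xi t)|t|^{-\alpha}\,\dd t\le\frac Cr|\xi|^{\alpha-1}.
\]
If $|\tau|<|\ell|$, we split the integral. Where $|\xi t|\le|\ell|/2$ we have $\phi'(\ell+\xi t)\le Cr^{-1-\alpha}$. Elsewhere $k(t)\le C(|\xi|/r)^{1+\alpha}$, and $\int\phi'(\ell+\xi t)\,\dd t=2/|\xi|$. So $|T_\theta|\le Cr^{-1-\alpha}$ in this case.

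The function $|\xi|^{\alpha-1}$ is integrable with respect to $\sigma-\delta_{a_i}$, and $mD\phi'=f'(\phi)\phi'$. Hence
\begin{equation}\label{eq:product}
\big(L-f'(\phi_i)\big)\big[\phi'(\ell_i)\gamma(\tau_i)\big]=\phi'(\ell_i)\,D\gamma(\tau_i)+O(r^{-1}).
\end{equation}
The function $D\gamma$ is bounded. For $|\tau|>1$ the function $|\cdot|^{-\beta}$ touches $\gamma$ from above at $\tau$, so $D\gamma(\tau)\ge c_0|\tau|^{-\beta-\alpha}$ with
\[
c_0=\int_\R(1-|s|^{-\beta})k(1-s)\,\dd s=\int_{-1}^1(1-|s|^{-\beta})(1-|s|^{\alpha+\beta-1})k(1-s)\,\dd s>0 .
\]
Here we substituted $s\mapsto1/s$ on $\{|s|>1\}$ and used $\alpha+\beta<1$.

Now let $x\in\overline S$. For $i\ne i(S)$ we have $\phi'(\ell_i)=O(r^{-1})$. For $i=i(S)$ we have $|f'(w)-f'(\phi_i)|\phi'(\ell_i)=O(r^{-1})$ by \eqref{eq:wphi}. Summing \eqref{eq:product} over $i$ proves \eqref{eq:step2}.

\emph{Step 3: the function $\psi_2$.} Let $\theta$ be a unit vector. We have
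\begin{align*}
|\psi_2(x+t\theta)-\psi_2(x)|&\le C|t|\,\psi_2(x)/q&&\text{for }|t|\le q/4,\\
\psi_2(x+t\theta)&\le C|t|^{3\alpha/4}r^{-5\alpha/2}&&\text{for }q/4\le|t|\le r/4,\\
\psi_2(x+t\theta)&\le C|t+x\cdot\theta|^{-7\alpha/4}&&\text{for }|t|\ge r/4,
\end{align*}
where $q$ and $r$ are evaluated at $x$. Integrated against $k$, the first two bounds contribute at most $Cq^{-\alpha}\psi_2$. The third contributes at most $Cr^{-11\alpha/4}\le Cq^{-\alpha}\psi_2$. Thus $L\psi_2\ge-Cq^{-\alpha}\psi_2$.

By \eqref{eq:wphi}, $-f'(w)=3w^2-1\ge2-Cq^{-\alpha}$. So there is $q_0$ such that
\begin{equation}\label{eq:step3}
L\psi_2-f'(w)\psi_2\ge\psi_2-Cr^{-5\alpha/2}\ind_{\{q\le q_0\}}.
\end{equation}

\emph{Step 4: conclusion.} Since $|w|<1$ and $\psi>0$, we have $f(w+\psi)\le f(w)+f'(w)\psi+3\psi^2$. By \eqref{eq:sizes}, $r^{-1}=o(\psi_2)$ and $\psi^2\le Cq^{-1-\alpha}r^{-5\alpha/2}+o(\psi_2)$. Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, we obtain
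\[
L\ow-f(\ow)\ge\big(c-o(1)\big)q^{-1-\alpha}r^{-9\alpha/4}+\big(1-o(1)\big)\psi_2\qquad(r\to\infty).
\]
This proves \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Take $\psi$ from Lemma~\ref{lem:barrier}. The function $-U(-x)$ is also a minimizer for \eqref{eq:planar}. So it suffices to bound $N(v)$ for $v=(U-\ow)_+$. Note that $0\le v\le2$.

We first check that $v$ is an admissible perturbation. Since $\ow\ge w$, inequality \eqref{eq:super} gives $L\ow\ge F(\cdot,\ow)$ for $|x|\ge r_0$. By \eqref{eq:damping}, $y=U-\ow$ satisfies $Ly+y\le0$ on $\{y>0\}$ outside a ball. Lemma~\ref{lem:basic}(1) shows that $v\in L^1$. As $v$ is Lipschitz, it lies in $H^{\alpha/2}$. On each line parallel to $a_i$ the Lipschitz bound gives $\sup v^2\le C\int v$, and hence $\int v^2|\tau_i|^{-\alpha}\le C\int v$. Therefore $N(v)<\infty$.

On $\{v>0\}$ we have $U=\ow+v$. There
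\[
Lv\le L(U-\ow)\le f(U)-L\ow-V_Rv,\qquad P(\ow,v)+P(U,-v)=\big(f(\ow)-f(U)\big)v .
\]
Since $J_U(-v)\ge0$ and $\cE(v)=\int vLv$, it follows that
\begin{equation}\label{eq:upper}
\begin{split}
\frac12\cE(v)+\int P(\ow,v)&\le\cE(v)+\int\big(f(\ow)-f(U)\big)v+\frac12\int V_Rv^2\\
&\le\int\big(f(\ow)-L\ow\big)v\le C .
\end{split}
\end{equation}
By \eqref{eq:super}, the last constant does not depend on $R$ or $U$.

On $\{v>0\}$ we also have $|\ow|\le1$, and therefore
\[
|P(\ow,v)-P(\phi_i,v)|=|\ow-\phi_i|\,\big|\tfrac12\ow+\tfrac32\phi_i+U\big|\,v^2\le3|\ow-\phi_i|\,v^2 .
\]
Proposition~\ref{prop:decouple} and \eqref{eq:close} now give
\[
\frac12\cE(v)+\int P(\ow,v)\ge\sum_S\Big(\frac12\cE^{i(S)}(v_S)+\int P(\phi_{i(S)},v_S)\Big)+\Big(\frac17-6\alpha\Big)N(v)-C,
\]
where $C$ accounts for the ball $\{|x|<r_0\}$. Each term of the sum is nonnegative by \eqref{eq:transversal}. Since $\frac17-6\alpha>\frac1{15}$, comparison with \eqref{eq:upper} gives $N(v)\le C$.
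\end{proof}

\section{Construction of the entire solutions}\label{sec:monotone}

In this section we deform a flat layer in $\R^3$ through monotone solutions of penalized problems. The end of the deformation yields the planar minimizer, and an intermediate stage yields the solution of Theorem~\ref{thm:space}.

On functions of $z$ alone, $\wL$ acts as a positive multiple of $D$. Let $\Phi(z)$ be the dilation of $\phi$ which solves $\wL\Phi=f(\Phi)$. For $t\ge0$ put
\[
g_t(x,z)=\med\big(\Phi(z-t),\,w(x),\,\Phi(z+t)\big).
\]
These functions are uniformly Lipschitz, nondecreasing in $z$, odd in $(x,z)$, and invariant under rotation of $x$ by $2\pi/3$. Moreover, $g_t\to w$ locally uniformly as $t\to\infty$.

\begin{lemma}\label{lem:family}
For $R\ge1$ and $t\ge0$ there is exactly one solution $u_{R,t}$ of
\begin{equation}\label{eq:family}
\wL u=f(u)+V_R(x)(g_t-u)\quad\text{in }\R^3,\qquad\Phi(z-t)\le u\le\Phi(z+t).
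\end{equation}
It is a minimizer, is nondecreasing in $z$, and has the symmetries of $g_t$. Its Lipschitz constant is bounded independently of $R$ and $t$. It depends continuously on $t$, locally uniformly in space, and $u_{R,0}=\Phi$.
\end{lemma}

\begin{proof}
The functions $\Phi(z-t)$ and $\Phi(z+t)$ are a subsolution and a supersolution. The map $u\mapsto F(\cdot,u)+4u$ is nondecreasing on $[-1,1]$, and $(\wL+4)^{-1}$ preserves order by \eqref{eq:duhamel}. Monotone iteration therefore produces a solution. Lemma~\ref{lem:basic}(3) gives the uniform Lipschitz bound.

Let $u$ and $\tilde u$ be two solutions, and write $u^s(x,z)=u(x,z+s)$. We have $u^s\ge\tilde u$ for $s\ge2t$. Let $s_*\ge0$ be minimal such that this holds for all $s\ge s_*$, and suppose that $s_*>0$. For $s\ge0$,
\begin{equation}\label{eq:slide}
\wL u^s=F(\cdot,u^s)+V_R(g_t^s-g_t)\ge F(\cdot,u^s).
\end{equation}
Since $g_t\to\pm1$ as $z\to\pm\infty$, the term $V_R(g_t^{s_*}-g_t)$ does not vanish identically. Thus $u^{s_*}\not\equiv\tilde u$, and Lemma~\ref{lem:basic}(2) gives $u^{s_*}>\tilde u$.

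Choose $Z$ with $\Phi(Z-3t)\ge\frac9{10}$, and let $K=\{|x|\le R+1,\ |z|\le Z\}$. For all $s<s_*$ close to $s_*$ we still have $u^s>\tilde u$ on $K$. By \eqref{eq:damping} and \eqref{eq:slide}, $y=\tilde u-u^s$ then satisfies $\wL y+y\le0$ on $\{y>0\}$. Lemma~\ref{lem:basic}(1) gives $u^s\ge\tilde u$, which contradicts the choice of $s_*$.

So $s_*=0$, which proves both uniqueness and monotonicity. Uniqueness gives the symmetries and, together with compactness, the continuity in $t$. Minimality follows from Lemma~\ref{lem:calibration}.
\end{proof}

\begin{lemma}\label{lem:end}
For every $R\ge1$ there is a minimizer $U_R$ for \eqref{eq:planar} such that
\[
\liminf_{t\to\infty}u_{R,t}(0,z)\le U_R(0)\qquad\text{for every }z\in\R .
\]
\end{lemma}

\begin{proof}
Along a sequence $t\to\infty$, the functions $u_{R,t}$ converge locally uniformly to a minimizer $u_R$ for $\wL u=f(u)+V_R(w-u)$. It is nondecreasing in $z$. Let $U_R(x)=\lim_{z\to\infty}u_R(x,z)$. The asserted inequality is then clear.

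The limit equation is invariant under translations in $z$. Hence $U_R$, viewed as a function on $\R^3$, is a minimizer for it, and $U_R$ solves \eqref{eq:planar}. Let $v$ be Lipschitz with compact support in $\R^2$. The function $v(x)\ind_{(0,H)}(z)$ is bounded and lies in $H^{\alpha/2}(\R^3)$. We compute its quadratic form with respect to $\dd x\,\dd z$. The jumps inside the slab $\{0<z<H\}$ contribute at most $H\cE(v)$. The jumps which leave or enter the slab contribute at most $CH^{1-\alpha}\|v\|_{L^2}^2$. Minimality in $\R^3$ thus gives
\[
0\le H\,J_{U_R}(v)+CH^{1-\alpha}\|v\|_{L^2}^2,
\]
where $J_{U_R}$ is the planar functional. Letting $H\to\infty$ shows $J_{U_R}(v)\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

\begin{proof}
Choose $R_j\to\infty$ such that $U_{R_j}$ converges locally uniformly to a function $U$. Since $V_{R}=0$ for $|x|\le R$, this function is a smooth global minimizer for $LU=f(U)$. By Theorem~\ref{thm:apriori}, Fatou's lemma and $d\le|x|$,
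\[
\int_{\{|x|<\rho\}}\big(|U-w|-\psi\big)_+^2\,\dd x\le C\rho^\alpha\qquad(\rho>0).
\]
We know that $\psi$ tends to zero at infinity and that $w(\rho\,\cdot)\to\chi$ pointwise. Hence $U(\rho\,\cdot)\to\chi$ in $L^2_{\rm loc}$. The function $\chi$ is not translation invariant in any direction, so $U$ is not one-dimensional. Lemma~\ref{lem:basic}(2), applied to $1\pm U$, gives $|U|<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:space}}

\begin{proof}
We keep $R_j$ and $U$ from the previous proof. Since $U(0)<1$, we can fix $T>0$ and $\mu$ with
\[
\max\big(U(0),0\big)<\mu<\Phi(T).
\]
For large $j$ we have $U_{R_j}(0)<\mu$. The continuous function $t\mapsto u_{R_j,t}(0,T)$ equals $\Phi(T)$ at $t=0$. By Lemma~\ref{lem:end} it also takes values below $\mu$. So there is $t_j$ with $u_{R_j,t_j}(0,T)=\mu$.

A subsequence of $u_{R_j,t_j}$ converges locally uniformly to a smooth global minimizer $u$ for $\wL u=f(u)$. This function is odd, nondecreasing in $z$, and invariant under cyclic permutations of $X_1,X_2,X_3$. Moreover,
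\[
u(0,0)=0,\qquad u(0,T)=\mu>0 .
\]
Thus $\partial_zu$ is a nontrivial nonnegative solution of the linearized equation. Lemma~\ref{lem:basic}(2) gives $\partial_zu>0$, and hence $|u|<1$.

Suppose that $u(X)=h(e\cdot X)$. The vector $\nabla u(0)$ is nonzero, parallel to $e$, and invariant under cyclic permutations. So $e$ is parallel to $(1,1,1)$, and $u$ is an odd increasing function of $z$. Its limit at $+\infty$ is a positive constant solution and therefore equals $1$. By Fact~\ref{fact:layer}, $u=\Phi$. This contradicts $u(0,T)=\mu<\Phi(T)$.
\end{proof}

\end{document}
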